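# Birkhoff sums of the Saint-Petersburg potential: arbitrary growth rates, and a devil's staircase at the critical rate

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $T$ be the doubling map of $(0,1]$, let $\varphi=2^n$ on $(2^{-n-1},2^{-n}]$, and let $g(x)=1/x$. Write $S_n$ and $S_n^g$ for their Birkhoff sums. Logarithms have base 2, intervals of indices are sets of integers, and $\dim\emptyset=0$.

A *rate* is a nondecreasing unbounded function $\Psi:\mathbb N\to[2,\infty)$. Put
$$E_\Psi=\{x:S_n(x)\sim\Psi(n)\},\qquad F_\Psi=\{x:S_n^g(x)\sim\Psi(n)\}.$$
Since the sums increase to infinity, restricting to rates loses nothing. A level $\beta\in(0,\infty)$ is absorbed into $\Psi$.

For $q>0$ define $t(q)\in\mathbb R$ by $\sum_{k\ge1}2^{-t(q)k-q(2^k-1)}=1$, and set
$$h(s)=\inf_{q>0}\{t(q)+qs\}\quad(s\ge1),\qquad h(s)=0\quad(s<1),\qquad h(\infty)=1.$$

### Previously known results

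Kim, Liao, Rams and Wang [1] proved the following for finite positive levels.

* If $\Psi(n)=\alpha n$ with $\alpha\ge1$, then $\dim_HE_\Psi=h(\alpha)$.
* For multiples of $n\log n$, $n^a$ ($a>1$) and $2^{n^\gamma}$ ($0<\gamma<1/2$), both $E_\Psi$ and $F_\Psi$ have dimension 1.
* For multiples of $2^{n^\gamma}$ with $\gamma\ge1/2$, both sets are empty.

Their Lemma 3.5 also gives a general sufficient condition for full dimension.

Liao and Rams [2] later treated fast sums for Gauss-like infinite systems, where time counts iterates of the infinite-branch map. Gohlke, Lamprinakis and Schmeling [3] found a joint liminf–limsup spectrum at scale $n^2$ for the Thue–Morse potential, which has a logarithmic singularity. Neither setting contains the present one. As far as I know, [1] remains the best result for these level sets of $\varphi$ and $g$. This account of the literature is from memory.

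### New results

The first theorem replaces the list of special rates by one formula valid for **every** nonempty level set, with no growth or regularity assumption.

Fix $r\ge1$. Cut each $(2^j,2^{j+1}]$, $j\ge r$, into $2^r$ equal intervals, and call the resulting family $\mathcal P_r$. For $n\in(a,b]\in\mathcal P_r$ put
$$s_r(n)=\frac{(1+4^{-r})\Psi(b)-\Psi(a)}{b-a},$$
and put $s_r(n)=0$ for $n\le2^r$. Call $n$ an *$r$-jump* if $\Psi(n)\ge(1+2^{-r})\Psi(n-1)$. Define
$$Z_r=\bigcup_{n\text{ an }r\text{-jump}}[n,n+\log\Psi(n)),\qquad G_r(n)=h(s_r(n))-\mathbf 1_{Z_r}(n).$$

**Theorem A.** For every rate with $E_\Psi\ne\emptyset$, the Hausdorff and packing dimensions are
$$\dim_HE_\Psi=\lim_{r\to\infty}\liminf_{N\to\infty}\frac1N\sum_{n\le N}G_r(n),\qquad
\dim_PE_\Psi=\lim_{r\to\infty}\limsup_{N\to\infty}\frac1N\sum_{n\le N}G_r(n).$$

The second theorem decides nonemptiness whenever consecutive ratios converge. For other rates, nonemptiness remains a hypothesis of Theorem A.

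**Theorem B.** Suppose $\Psi(n+1)/\Psi(n)$ has a limit in $[1,\infty]$. Then $E_\Psi\neq\emptyset$ if and only if both of the following hold:
$$\Psi(n+\lceil\log\Psi(n)\rceil)\sim\Psi(n),\tag{B1}$$
$$\Psi^*(n):=\max_{j\le n}\,(\Psi(j)+n-j)\sim\Psi(n).\tag{B2}$$
If moreover $\Psi(n)/n\to\infty$, then $E_\Psi$ and $F_\Psi$ both have Hausdorff dimension 1 when (B1) holds, and both are empty otherwise.

These theorems contain the three results listed above. Here are some further consequences.

1. Let $\psi\in C^1(0,\infty)$ satisfy $\psi(2t)=2\psi(t)$ and $\psi'\ge1$. For $\Psi=\psi$, the Hausdorff and packing dimensions are the minimum and maximum over $v\in[1,2]$ of $v^{-1}\int_0^vh(\psi'(t))\,dt$. The linear case is Theorem 1.1 of [1].
2. If $\Psi(n)/n\to\infty$ and $E_\Psi\ne\emptyset$, then $\dim_HE_\Psi=1-\lim_r\overline{\operatorname{dens}}\,Z_r$. All intermediate dimensions occur. Indeed, if $y$ is the concatenation of the words $0^{k-1}1\,1^{\lfloor ck\rfloor}$, $k\ge1$, then $\Psi(n)=S_n(y)$ gives dimension $c/(1+c)$.
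3. The rate $2^{\sqrt n/\log\log n}$ gives dimension 1, whereas $2^{c\sqrt n}$ gives the empty set for every $c>0$.

At the critical rate $2^{\sqrt n}$, [1] shows that no finite positive limit exists. The third theorem determines the dimension of every bounded oscillation. For $0<\alpha<\beta<\infty$ let
$$E(\alpha,\beta)=\{x:\liminf S_n(x)2^{-\sqrt n}=\alpha,\ \limsup S_n(x)2^{-\sqrt n}=\beta\},$$
and define $F(\alpha,\beta)$ likewise using $S_n^g$. Put
$$U(\kappa)=\sum_{d\ge1}\frac{\lfloor d\kappa\rfloor}{2^{d+1}},\qquad \kappa_*(u)=\sup\{\kappa\ge0:U(\kappa)<u\}\quad(u>0).$$
The function $U$ is a strictly increasing, right-continuous pure jump function. Its jump at a reduced fraction $p/q>0$ is $1/(2(2^q-1))$. Thus $\kappa_*$ is a devil's staircase: it is continuous, nondecreasing, and locally constant almost everywhere. For an integer $k\geq1$, it equals $k$ exactly on $[k-\frac12,k]$.

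**Theorem C.** With $R=\beta/\alpha$,
$$\dim_HE(\alpha,\beta)=\dim_PE(\alpha,\beta)=\max\Big\{0,\ 1-\frac12\kappa_*\Big(\frac1{R-1}\Big)\Big\},$$
$$\dim_HF(\alpha,\beta)=\dim_PF(\alpha,\beta)=\max\Big\{0,\ 1-\frac1{2\log R}\Big\}.$$
The first set is empty if $R<3/2$, and the second is empty if $R<\sqrt2$.

In particular, $E(\alpha,\beta)$ has positive dimension exactly when $R>5/3$, and dimension $1/2$ throughout $2\le R\le3$. So the two potentials, whose fast spectra agree in [1], have different critical spectra.

**Borrowed ideas.** From [1] I take the use of free words of fixed length, the correction of a sum by its leading binary digits, and the insertion of ones to compare $g$ with $\varphi$. Studying a joint spectrum at a critical scale follows [3]. The series $U$ is classical (Böhmer) and also arises for contracted rotations (Bugeaud–Conze, Laurent–Nogueira). No results from that theory are used.

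## 2. Preliminaries

Identify $x$ with its binary expansion $x_1x_2\dots$ containing infinitely many ones. It splits uniquely into *blocks* $B_k=0^{k-1}1$. If $B_k$ occupies $(a,a+k]$, then
$$S_{a+j}-S_a=2^k-2^{k-j}\qquad(0\le j\le k).\tag{1}$$
Along this block,
$$g(T^nx)=\omega\,\varphi(T^nx)\quad(a\le n<a+k),\qquad \omega=\frac2{1+T^{a+k}x}\in[1,2).\tag{2}$$

The *weight* of $B_k$ is $2^k-1$, and $B_0$ denotes the empty word. A word is *complete* if it is a concatenation of blocks. Its weight $\sigma(w)$ is the sum of their weights, so $|w|\le\sigma(w)<2^{|w|}$. Since $(2^k-1)/k$ increases for real $k>0$, blocks of total length at most $\ell$, each of weight at most $V$, have
$$\text{total weight}\le \ell V/\log(1+V).\tag{3}$$

We use the following standard fact.

**(D)** Suppose a probability measure carried by $X$ gives every cylinder of length $N$ mass at most $2^{-H(N)}$. Then $\dim_HX\ge\liminf H(N)/N$ and $\dim_PX\ge\limsup H(N)/N$.

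The first bound is the mass distribution principle. The second holds because every set of smaller upper box dimension is null. In particular, leaving digits free on a set of positions of lower density $d$ gives Hausdorff dimension at least $d$.

By [1, Theorem 1.1 and its proof], $h$ is increasing and concave on $[1,\infty)$, $h(1)=0$, $h(s)\to1$ as $s\to\infty$, and $-t'$ takes every value in $(1,\infty)$. As an infimum of increasing affine functions, $h$ is right-continuous at 1. Hence it is uniformly continuous.

Let $\mathcal A_m(s)$ be the set of complete words of length $m$ and weight at most $ms$.

**Lemma 1.** We have $|\mathcal A_m(s)|\le2^{mh(s)}$, and $m^{-1}\log|\mathcal A_m(s)|\to h(s)$ uniformly on $[1,\infty]$.

*Proof.* Concatenate independent blocks, choosing $B_k$ with probability $2^{-t(q)k-q(2^k-1)}$. A complete word $w$ is a prefix with probability $2^{-t(q)|w|-q\sigma(w)}$. Summing over $\mathcal A_m(s)$ and optimizing in $q$ gives the upper bound.

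For $1<s'<s<\infty$, choose $q$ with $-t'(q)=s'$. By implicit differentiation, $s'$ is the ratio of mean block weight to mean block length. By the law of large numbers, with probability tending to 1, the longest complete prefix of length at most $m$ has length $m-o(m)$ and weight $s'm+o(m)$. Each such word has probability at most $2^{-mh(s')+o(m)}$, so there are at least $2^{mh(s')-o(m)}$ of them. Padding with ones maps them into $\mathcal A_m(s)$, at most $(m+1)$-to-one.

Letting $s'\uparrow s$ gives pointwise convergence, which is trivial at $s=1,\infty$. Monotone functions converging pointwise to a continuous function on a compact interval converge uniformly. ∎

## 3. Theorem A: the upper bound

Write $\underline d_r$ and $\overline d_r$ for the liminf and limsup of $N^{-1}\sum_{n\le N}G_r(n)$. Note that $|G_r|\le1$ and
$$2^{-r-1}n\le|I|\le2^{-r}n\qquad(n\in I\in\mathcal P_r).\tag{4}$$

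Fix $r,n_0$. Let $X$ be the set of $x$ with $|S_n(x)/\Psi(n)-1|\le4^{-r-2}$ for all $n\ge n_0$. For $I=(a,b]\in\mathcal P_r$ with $a$ large, let $\nu(I)$ be the number of words $x|_I$ with $x\in X$. We bound $\nu(I)$ in two ways.

First, setting the last digit of $x|_I$ to 1 gives a complete word of weight at most $S_b-S_a\le s_r(b)|I|$. By Lemma 1,
$$\log\nu(I)\le1+|I|\,h(s_r(b)).\tag{5}$$

Second, at an $r$-jump $n>n_0$ we have $S_n-S_{n-1}\ge2^{-r-2}\Psi(n)$. So all digits of $x$ in $[n,n+\log\Psi(n)-r-2)$ vanish. Let $Z'$ be the union of these intervals. With finitely many exceptions, each point of $Z_r\setminus Z'$ lies within $r+2$ of the right end of a maximal interval of $Z'$. These maximal intervals are finite in number or have lengths tending to infinity. Thus $Z_r\setminus Z'$ has density zero, and by (4),
$$\log\nu(I)\le|I|-|Z_r\cap I|+o(|I|).\tag{6}$$

If $\Psi(b)\le b^2$, there are $O(\log b)$ $r$-jumps up to $b$. Then $|Z_r\cap I|=O(\log^2b)$, and we use (5). If $\Psi(b)>b^2$, then $s_r(b)\ge4^{-r}b$, so $h(s_r(b))=1-o(1)$, and we use (6). In both cases
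$$\log\nu(I)\le\sum_{n\in I}G_r(n)+o(|I|).$$

Multiply these counts, allowing all digits in the last incomplete interval. The logarithm of the number of $N$-cylinders meeting $X$ is then at most
$$\sum_{n\le N}G_r(n)+2^{1-r}N+o(N).$$
This bounds the lower and upper box dimensions of $X$. Taking the union over $n_0$ gives
$$\dim_HE_\Psi\le\underline d_r+2^{1-r},\qquad \dim_PE_\Psi\le\overline d_r+2^{1-r}.\tag{7}$$

## 4. Theorem A: the lower bound

Fix $y\in E_\Psi$ and put $Y(n)=S_n(y)$. We rewrite $y$ in many ways while nearly preserving its sums.

A *scheme* starting at a block end $a_0$ of $y$ consists of the following data.

* A partition of $(a_0,\infty)$ into finite intervals, called *pieces*, whose endpoints are block ends of $y$.
* Disjoint intervals of a common length $m$, called *slots*. Each lies in a piece and has an assigned alphabet $\mathcal A_m(s)$.
* For each piece, a rule extending every choice of words in its slots to a complete word occupying the piece.

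Put $e(n)=m^{-1}\log|\mathcal A|$ if $n$ lies in a slot with alphabet $\mathcal A$, and $e(n)=0$ otherwise.

**Proposition 2.** For each $\eta\in(0,1/10)$ there are $m,r_0$, and a scheme with slot length $m$ starting at each sufficiently large block end $a_0$, with the following properties.

**(a)** Every resulting sequence $x$ satisfies, for all $n\ge a_0$,
$$|S_n(x)-S_{a_0}(x)-Y(n)+Y(a_0)|\le5\eta Y(n).$$

**(b)** For each $r\ge r_0$ there is $A(\eta,r)$ such that, if $a_0\ge A(\eta,r)$, then
$$\sum_{M<n\le N}(G_r(n)-e(n))\le15\eta N\qquad(a_0\le M<N).$$

*Proof.* By Lemma 1, choose $m$ with $m^{-1}\log|\mathcal A_m(s)|\ge h(s)-\eta$ on $[1,\infty]$. Set
$$p=\lceil\log(1/\eta)\rceil,\quad K=\lceil p/\eta\rceil,\quad Q=\frac{2^m(K+2)}\eta,\quad\theta=\frac\eta Q,\quad\delta=\frac{\eta\theta}K.$$
Throughout, $a_0$ is large in terms of these constants.

**Step 1: the pieces.** Given a cut point $a$, let the next cut point $b$ be the first block end with
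$$Y(b)\ge(1+\theta)Y(a)\quad\text{or}\quad b\ge(K+1)a.$$
Call the piece $(a,b]$ *rising* if the first inequality holds. Put $L=\log Y(a)$, so that $L\le a$.

If the last block of the piece has weight greater than $\theta Y(a)$, call it the *tail* and retain it unchanged. The rest of the piece, or all of it if there is no tail, is the *body*. Its length $\ell$ and weight $W$ satisfy
$$W\le2\theta Y(a),\qquad a+\ell\le(K+1)a+L\le(K+2)a.\tag{8}$$
A non-rising piece has no tail, so it has $\ell\ge Ka\ge KL$. Every piece has length at least $\min\{Ka,\log(\theta Y(a))\}$, which tends to infinity with $a$.

**Step 2: short bodies, $\ell<KL$.** The piece is necessarily rising. Retain in place the blocks of weight greater than $\delta Y(a)$. There are at most $2\theta/\delta$ of them in the body. Fill each remaining gap with as many consecutive slots as fit, with alphabet $\mathcal A_m(\infty)$, followed by ones.

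By (3), the weight removed is at most
$$\frac{KL\,\delta Y(a)}{\log(1+\delta Y(a))}\le2\eta\theta Y(a).$$
The weight inserted is at most $2^mKL\le2\eta\theta Y(a)$. So the weight changes by at most
$$2\eta\theta Y(a)\le2\eta\,(Y(b)-Y(a)).\tag{9}$$

**Step 3: long bodies, $\ell\ge KL$.** Call such a body *slow* if $Y(a)\le Qa$, and *fast* otherwise. Begin it with $\lfloor(\ell-pL)/m\rfloor$ consecutive slots. Use the alphabet $\mathcal A_m(W/\ell)$ in the slow case and $\mathcal A_m(\infty)$ in the fast case. The remaining final segment has length between $pL$ and $pL+m\le2\eta\ell$.

Let $W'$ be the total weight chosen in the slots. Then $W'\le W$ in the slow case, and $W'\le2^m\ell$ in the fast case.

If $W'<W$, take the $p$ largest nonzero terms $2^k$ in the binary expansion of $W-W'$, or all of them if there are fewer. Append the corresponding blocks $B_k$. They fit because each $k\le L$. Their total weight lies between $(1-2^{-p})(W-W')-p$ and $W-W'$.

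In all cases, finish with ones. Since $p\le\eta\ell$ and $\ell\le W$, the weight changes by at most
$$2\eta W+2^m\ell\,\mathbf 1_{\rm fast}.\tag{10}$$

**Step 4: proof of (a).** Let $\Delta(n)$ be the expression inside the absolute value, and consider a piece $(a,b]$. If $a'\le a$ is the start of the last fast body so far, then by (8) the fast terms in (10) total at most
$$2^m(K+2)a'=\eta Qa'\le\eta Y(a).$$
Summing (9) and (10) therefore gives $|\Delta(a)|,|\Delta(a+\ell)|\le4\eta Y(a)$.

Inside the body, monotonicity gives $\Delta(a)-W\le\Delta(n)\le\Delta(a+\ell)+W$, and $W\le\eta Y(a)$. On the tail, $\Delta$ is constant. This proves (a).

**Step 5: proof of (b) outside slow bodies.** Take $r$ with $2^{-r}\le\delta/8$. A retained block $(c,c+k]$, including a tail, satisfies
$$Y(c+1)-Y(c)=2^{k-1}>\delta Y(c)/4.$$
Since $\Psi\sim Y$, for large $a_0$ the index $c+1$ is an $r$-jump and $\log\Psi(c+1)\ge k-2$. Thus all but at most two positions of the block lie in $Z_r$, where $G_r\le0$. On slots with the full alphabet, $e\ge1-\eta$.

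Hence $G_r\le e+\eta$ outside slow bodies, with two kinds of exceptions.

* There are boundedly many exceptional positions per piece from retained blocks and from padding in short bodies. The pieces are long, so for large $a_0$ there are at most $\eta N$ such positions up to $N$.
* There are the final segments of fast bodies. If such a segment meets $[1,N]$, its body lies in $[1,2N]$. So these segments contribute at most $4\eta N$ positions.

Since $G_r-e\le1$, positions outside slow bodies contribute at most $6\eta N$ to (b).

**Step 6: proof of (b) on slow bodies.** A slow body $J=(a,a+\ell]$ has $\ell\le W\le2\eta a$. At most two slow bodies are cut by the ends of $(M,N]$, and they contribute at most $4\eta N$.

For a whole slow body, the choice of $m$ gives
$$\sum_Je\ge\ell h(W/\ell)-3\eta\ell.$$
Take $a_0\ge2^r$ so large that $|\Psi-Y|\le4^{-r}Y$ from $a_0$ on. If $I=(c,d]\in\mathcal P_r$ lies in $J$, then $Y(d)\le2Qa$, and (4) gives
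$$s_r(d)\le\frac{Y(d)-Y(c)}{d-c}+16Q2^{-r}.$$
For $r$ large in terms of $\eta$, the last term increases $h$ by at most $\eta$. The at most two intervals of $\mathcal P_r$ that meet $J$ without lying in it contain at most $2^{2-r}a$ points. All difference quotients of $Y$ are at least 1, and $h$ is concave and nonnegative on $[1,\infty)$. Jensen's inequality therefore gives
$$\sum_JG_r\le\ell h(W/\ell)+\eta\ell+2^{2-r}a.$$
Thus $\sum_J(G_r-e)\le4\eta\ell+2^{2-r}a$.

A piece with a slow body is rising, because $\ell<Ka$. Summing a geometric series over the starts $a\le N$ of slow bodies gives
$$\sum a\le\sum Y(a)\le2QN/\theta.$$
If also $2^{3-r}Q/\theta\le\eta$, whole slow bodies contribute at most $5\eta N$. The total is at most $(6+4+5)\eta N$. ∎

**Completion of the proof of Theorem A.** Let $\eta_i=2^{-i-4}$, with corresponding slot lengths $m_i$. Take any sequence $r_i\to\infty$ with $r_i,r_{i+1}\ge r_0(\eta_i)$.

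Copy $y$ up to a block end $N_1$. On $(N_i,N_{i+1}]$ use the $\eta_i$-scheme started at $N_i$, where $N_{i+1}$ is one of its cut points. Choose these times successively, so large that:

* $N_i\ge\max\{A(\eta_i,r_i),A(\eta_i,r_{i+1}),im_i\}$;
* $N_{i+1}\ge iN_i$ and $Y(N_{i+1})\ge2Y(N_i)$;
* the average $N^{-1}\sum_{n\le N}G_{r_i}(n)$ is at least $\underline d_{r_i}-\eta_i$ for all $N\ge N_i$, and at least $\overline d_{r_i}-\eta_i$ for some $N\in(N_i,N_{i+1}]$.

For $N\in(N_i,N_{i+1}]$, part (a) shows that every resulting $x$ satisfies
$$|S_N(x)-Y(N)|\le5\eta_iY(N)+5\sum_{j<i}\eta_jY(N_{j+1})=o(Y(N)).$$
So $x\in E_\Psi$. Applying (b) with $r=r_i$ on both $(N_{i-1},N_i]$ and $(N_i,N]$, and using $N_{i-1}=o(N)$, gives
$$\sum_{n\le N}e(n)\ge\sum_{n\le N}G_{r_i}(n)-o(N).$$

Fill the slots independently and uniformly. Each $N$-cylinder then has mass at most $2^{m_i-\sum_{n\le N}e(n)}$, and $m_i=o(N)$. By (D),
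$$\dim_HE_\Psi\ge\liminf_i\underline d_{r_i},\qquad\dim_PE_\Psi\ge\limsup_i\overline d_{r_i}.$$
Choose $(r_i)$ to realize $\limsup_r\underline d_r$, and separately to realize $\limsup_r\overline d_r$. Together with (7), this proves that both limits in $r$ exist and equal the stated dimensions. ∎

## 5. Proof of Theorem B

**Necessity.** Suppose $x\in E_\Psi\cup F_\Psi$. At block ends the relevant sum increases by at most 2, so the limit of $\Psi(n+1)/\Psi(n)$ must be 1. Consequently $\varphi(T^nx)=o(\Psi(n))$.

Fix $\varepsilon>0$ and put $n'=n+\lceil\log\Psi(n)\rceil$. A block weighs less than twice its first summand. So for large $n$, every block beginning by time $n'$ has weight at most $V=\varepsilon\Psi(n')$. Also $n'-n\le2\log(1+V)$. By (3), allowing for two boundary blocks,
$$S_{n'}-S_n\le4\varepsilon\Psi(n'),\qquad S^g_{n'}-S^g_n\le8\varepsilon\Psi(n').$$
This proves (B1).

If $x\in E_\Psi$, then $S_j+n-j\le S_n$ for $j\le n$. Hence
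$$\Psi(n)\le\Psi^*(n)\le S_n+\max_{j\le n}|\Psi(j)-S_j|=(1+o(1))\Psi(n),$$
which is (B2).

**Sufficiency.** Iterating (B1) a bounded number of times shows that
$$\Psi(b)\sim\Psi(a)\quad\text{whenever }0\le b-a=O(\log\Psi(a)).\tag{11}$$
By (B2) we may replace $\Psi$ by $\Psi^*$. This preserves (11) and ensures $\Psi(n+1)\ge\Psi(n)+1$.

Start with the digit 1. At a block end $a$ with deficit $D(a)=\Psi(a)-S_a\ge0$, append the longest block $B_k$ with $2^k\le D(a)+2$. Then $k\ge1$ and $2^k-1>D(a)/2$. At $b=a+k$ we have
$$0\le D(b)\le\tfrac12D(a)+\Psi(b)-\Psi(a).$$
By (11), $D(b)/\Psi(b)\le\frac12D(a)/\Psi(a)+o(1)$. Thus $S_a\sim\Psi(a)$ along block ends. Monotonicity and (11) extend this to all times.

**Superlinear rates.** Assume (B1) and $\Psi(n)/n\to\infty$. Then (B2) is automatic, each $Z_r$ is finite, and $s_r(n)\to\infty$. Theorem A gives $\dim_HE_\Psi=1$.

For $F_\Psi$, fix $m$, start with the digit 1, and proceed in stages. At time $a$, let $V\le\Psi(a)$ be the total weight of the blocks *planted* so far, initially zero. Take the largest $k\ge0$ with $2^k-1\le\Psi(a)-V$. Append $k+1$ arbitrary complete words of length $m$, then the planted block $B_k$, then $1^k$.

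The stage ends at $b=a+O(\log\Psi(a))$. The deficit $D=\Psi(a)-V$ becomes at most $(D+1)/2+\Psi(b)-\Psi(a)$. As before, $V\sim\Psi(a)$.

By (2), the $g$-sum along each planted block differs from its weight by at most 1. Every other position contributes at most $2^m$. Thus $S_a^g=V+O(a)\sim\Psi(a)$, and (11) gives $x\in F_\Psi$.

The positions of the free digits do not depend on the choices, and have lower density at least $(m-1)/(m+2)$. Apply (D) and let $m\to\infty$. ∎

## 6. Proof of Theorem C

Put $u=1/(R-1)$.

### Upper bounds and emptiness

**Lemma 3.** Let $\kappa>0$. Suppose each $x\in X$ admits a constant $C$ such that, for all large $N$, the blocks beginning in $[1,N]$ satisfy:

* each has length at most $C\sqrt N$;
* for every $i\ge1$, at least $\kappa(\sqrt N-i-C\log N)$ of them have length at least $i$.

Then $X=\emptyset$ if $\kappa>2$, and $\dim_PX\le1-\kappa/2$ otherwise.

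*Proof.* By countable decomposition, assume that $C$ and the threshold for $N$ are uniform. Select the $\lceil\kappa\sqrt N\rceil$ longest of these blocks, or all of them if there are fewer. Their total length is at least
$$\sum_{i\ge1}\kappa(\sqrt N-i-C\log N)_+=\kappa N/2-o(N).$$
All but $C\sqrt N$ of their positions lie in $[1,N]$, which is impossible if $\kappa>2$. Otherwise, their endpoints can be specified in $2^{O(\sqrt N\log N)}$ ways. So $X$ meets at most $2^{(1-\kappa/2)N+o(N)}$ cylinders of length $N$. ∎

Let $x\in E(\alpha,\beta)$ and consider a block $(a,a+k]$. For each fixed $j$, (1) gives, as $a\to\infty$,
$$S_a+(1-2^{-j})(S_{a+k}-S_a)\le S_{a+j}\le(R+o(1))S_a.$$
Since $j$ is arbitrary,
$$S_{a+k}\le(R+o(1))S_a.\tag{12}$$
By (2), the same holds for $S^g$ when $x\in F(\alpha,\beta)$. In either case $k\le\sqrt a+O(1)$, which is the first hypothesis of Lemma 3. We now check the second.

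**The potential $\varphi$.** Fix $0<\kappa<\kappa_*(u)$ and $u'$ with $U(\kappa)<u'<u$. By (12), all but finitely many blocks $(a,a+k]$ satisfy $S_a\ge u'2^k$.

Let $N$ be large, and consider only blocks beginning in $[1,N]$. Their greatest length $k_1$ satisfies $S_N\le N2^{k_1}$, so $k_1\ge\sqrt N-O(\log N)$. Fix $i\ge1$ and put $k_0=i+\lceil2\log N\rceil$. For $k\in\mathbb Z$, let $M(k)$ count the blocks with length in $[i,k)$.

Suppose $k_0<k\le k_1$. The blocks preceding the first block of length at least $k$ have total weight at least $u'2^k$. Those shorter than $i$ contribute at most $N2^i\le2^k/N$. Using $2^{-j}=\sum_{d\ge j}2^{-d-1}$, we obtain
$$\sum_{d\ge1}\frac{M(k)-M(k-d)}{2^{d+1}}\ge u'-\frac1N>U(\kappa).$$
Hence some $d\ge1$ satisfies
$$M(k)-M(k-d)\ge\lfloor d\kappa\rfloor+1>d\kappa.$$
By induction, $M(k)\ge\kappa(k-k_0)$ for all $k\le k_1$, the case $k\le k_0$ being trivial. Taking $k=k_1$ verifies the second hypothesis.

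Letting $\kappa\uparrow\kappa_*(u)$ gives the upper bound. If $R<3/2$, then $u>2$ and $\kappa_*(u)>2$, so the set is empty.

**The potential $g$.** Fix $R'>R$. By (12), all but finitely many blocks multiply $S^g$ by at most $R'$. So for large $N$, at the first block end where $S^g\ge N^22^i$, we have $S^g\le R'N^22^i$. Afterwards, a block shorter than $i$ multiplies $S^g$ by at most $1+2N^{-2}$.

If $\nu$ blocks of length at least $i$ begin in $[1,N]$, it follows that
$$\tfrac\alpha2\,2^{\sqrt N}\le S_N^g\le(R')^{\nu+1}N^22^i(1+2N^{-2})^N.$$
Thus Lemma 3 applies with $\kappa=1/\log R'$. Letting $R'\downarrow R$ gives the upper bound, and emptiness when $R<\sqrt2$.

### Lower bounds

We use one observation for both potentials. Suppose $a_j\asymp j^2$, $a_j+\sqrt j<a_{j+1}$, and an increasing sequence $\Sigma_n$ satisfies
$$\Sigma_{a_j}\sim v_j,\qquad\Sigma_{a_j+\lfloor\sqrt j\rfloor}\sim v_{j+1}.\tag{13}$$
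On $[a_j,a_j+\sqrt j]$ we have $2^{\sqrt n}\sim2^{\sqrt{a_j}}$, and on the rest of $[a_j,a_{j+1}]$ we have $\Sigma_n\sim v_{j+1}$. Therefore
$$\liminf_n\frac{\Sigma_n}{2^{\sqrt n}}=\liminf_j\frac{v_j}{2^{\sqrt{a_j}}},\qquad
\limsup_n\frac{\Sigma_n}{2^{\sqrt n}}=\limsup_j\frac{v_{j+1}}{2^{\sqrt{a_j}}}.\tag{14}$$

**The potential $\varphi$.** We may assume $\kappa_*(u)<2$, that is, $R>5/3$. Choose a rational $\kappa\in(\kappa_*(u),2)$, so that $U(\kappa)>u$.

*Block sizes.* For $j\in\mathbb Z$ define
$$k_j=\lfloor j/\kappa\rfloor,\qquad v_j=\sum_{i<j}2^{k_i}.$$
At least $\lfloor d\kappa\rfloor$ indices $i$ satisfy $k_j-d\le k_i<k_j$. Hence $v_j\ge U(\kappa)2^{k_j}$. Also $k_{i+2}\ge k_i+1$, which gives $v_j\le3\cdot2^{k_j}$ and $v_{j+2}\ge2v_j$. Thus
$$\tfrac43\le v_{j+1}/v_j<R,\qquad v_{j+2}\ge2v_j.\tag{15}$$

*Block positions.* Put $l_j^-=\log(v_{j+1}/\beta)$ and $l_j^+=\log(v_j/\alpha)$. Then
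$$l_j^+-l_i^-=\log(Rv_j/v_{i+1})>(j-i)/2\qquad(i\le j).$$
For $j-i=0,1,2$ this follows from (15) and $R>3/2$. The other cases follow from $v_{j+2}\ge2v_j$.

Since $\kappa$ is rational, the sequences $l_j^\pm-j/\kappa$ are periodic. Since also $1/\kappa>1/2$, we conclude that
$$\lambda:=\inf_{i<j}\frac{l_j^+-l_i^-}{j-i}>\frac12.$$
Define $\tau_j=\sup_{i\le j}(l_i^-+(j-i)\lambda)$. Then $l_j^-\le\tau_j\le l_j^+$, $\tau_{j+1}\ge\tau_j+\lambda$, and $\tau_j-j/\kappa$ is periodic.

Choose a sequence $\xi_j$ in the real interval
$$\big[-\min_i(\tau_i-l_i^-),\ \min_i(l_i^+-\tau_i)\big]$$
that has both endpoints as limit points and satisfies $\xi_{j+1}-\xi_j\to0$. Put $\rho_j=\tau_j+\xi_j$. By periodicity and the slow variation of $\xi_j$,
$$\liminf_j(\rho_j-l_j^-)=\liminf_j(l_j^+-\rho_j)=0.\tag{16}$$
Set $a_j=\lfloor\rho_j^2\rfloor$. Then $a_j\sim j^2/\kappa^2$, and $a_{j+1}-a_j\ge(2\lambda-o(1))k_j>k_j$ for large $j$.

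*The Cantor set.* For all large $j$, plant $B_{k_j}$ on $(a_j,a_j+k_j]$. Fill every gap with arbitrary complete words of length $m$, followed by fewer than $m$ ones. The filling contributes $O(n)$ to $S_n$, so (1) gives (13) for $\Sigma=S$. By (14) and (16), every resulting point lies in $E(\alpha,\beta)$.

Since $\sum_{1\le i\le j}k_i\sim j^2/(2\kappa)$, the planted blocks have density $\kappa/2$. By (D),
$$\dim_HE(\alpha,\beta)\ge(1-1/m)(1-\kappa/2).$$
Let $m\to\infty$ and $\kappa\downarrow\kappa_*(u)$.

**The potential $g$.** We may assume $R>\sqrt2$. Put $a_j=\lfloor(j\log R)^2\rfloor$ and $v_j=\alpha R^j$. Write
$$v_{j+1}-v_j=\frac{2^{k_j+1}}{1+z_j},\qquad k_j\in\mathbb Z,\quad z_j\in(0,1].$$
For large $j$, plant immediately after position $a_j$ the block $B_{k_j}$, followed by the first $\lfloor\sqrt j\rfloor$ digits of $z_j$ and a 1. These words fit, because $k_j\sim j\log R$, while $a_{j+1}-a_j\sim2j(\log R)^2$ and $2\log R>1$. They have density $1/(2\log R)$. Fill the gaps as before.

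By (2), the $g$-sum along $B_{k_j}$ is asymptotic to $v_{j+1}-v_j$. The other positions in $(a_j,a_{j+1}]$ contribute $O(2^{\sqrt j}+j)=o(R^j)$. Thus (13) holds for $\Sigma=S^g$, and (14) places every resulting point in $F(\alpha,\beta)$. By (D),
$$\dim_HF(\alpha,\beta)\ge\Big(1-\frac1m\Big)\Big(1-\frac1{2\log R}\Big).$$
Letting $m\to\infty$ and using $\dim_H\le\dim_P$ completes the proof. ∎
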